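\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\defs}{\medskip\noindent{\bf Definitions}\quad}

\title{Self-dual curves and fronts in $\RP^2$ and $\RP^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arnold asked for all curves that are projectively equivalent to their duals. We find all closed smooth ones in $\RP^n$, and all closed smooth self-dual wave fronts. Each is congruent to its polar, in a suitable spherical metric, by an isometry of finite order. The proof rests on a rigidity theorem for projective symmetries of closed smooth submanifolds. For convex curves we also determine the isometry.
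\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be a closed curve in $\RP^2$, possibly with cusps. Its tangent lines form the dual curve $K'$. Passing from $K$ to $K'$ exchanges crossings with double tangents, and cusps with inflection points. These are the four quantities in the formula of Fabricius-Bjerre \cite{FB}. Thompson \cite{Th} carried that formula over to $\RP^2$ and dualized it. To do so she fixed a spherical metric, in which $K'$ becomes the \emph{polar} curve, at distance $\pi/2$ from $K$.

We study the fixed points of this duality. Arnold \cite[Problem 1994--17]{Ar} asked for all curves projectively equivalent to their duals, and remarked that the answer seemed to be unknown even in $\RP^2$. Tabachnikov \cite{Ta} asks about surfaces as well. Examples go back to Appell \cite{Ap}, whose construction was recently taken up by Fedorov \cite{Fe}. Fuchs and Tabachnikov \cite{FT} solved the analogous problem for plane polygons, and Chavez-Caliz \cite{CC} treated polygons in higher dimensions. Fuchs and Tabachnikov also described families of self-dual plane curves, including Radon curves and spherical curves of constant width $\pi/2$, as Legendrian curves with monodromy of finite order. They did not attempt a complete classification.

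Our first result (Theorem \ref{main}) is that every closed smooth self-dual curve or wave front in $\RP^n$ is congruent to its polar, for some spherical metric, by an isometry of finite order. Thus Thompson's metric picture contains all closed solutions of Arnold's projective problem. We make no assumption of genericity, convexity or analyticity. A complete list follows. For instance, the self-dual curves without cusps in $\RP^2$ are obtained as follows. Take a closed spherical curve with geodesic curvature in $(-1,1)$ and with a symmetry exchanging its two sides, and move it a distance $\pi/4$ along its normals.

The difficulty is that the projective group is not compact. We deal with this by a theorem that does not involve duality (Theorem \ref{rigid}): if a projective transformation preserves a closed $C^\infty$ submanifold, then so do the one-parameter groups through its hyperbolic and unipotent parts. It follows that the projective symmetry group of any such submanifold has finitely many components. For algebraic sets this is standard. For ovaloids of positive curvature it follows from Soci\'e-M\'ethou's characterization of ellipsoids \cite{SM}. It is also a familiar principle that a sufficiently smooth set invariant under a contraction is algebraic (see for example \cite{FK}). A general projective map is not a contraction, however, and the corresponding local statement is false.

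Our second result (Theorem \ref{convex}) concerns convex curves in $\RP^n$. It says that the isometry must be conjugate to one that works for the rational normal curve.

Section \ref{s2} proves the rigidity theorem, and Section \ref{s3} applies it to duality. Section \ref{s4} gives the list, and Section \ref{s5} treats convex curves. Throughout, smooth means $C^\infty$.

\section{A rigidity theorem for submanifolds of projective space}\label{s2}

\defs
Let $W$ be a finite-dimensional real vector space. Every $g\in GL(W)$ has a Jordan decomposition $g=kau$ into commuting factors. Here $k$ is \emph{elliptic}, meaning that it generates a relatively compact group; $a=\exp H$ with $H$ diagonalizable over $\R$; and $u=\exp N$ with $N$ nilpotent. Let $\fa$ be the Lie algebra of the Zariski closure of $\exp(\R H)$. It contains $H$, and its elements commute with $g$.

Let $f\colon M\to P(W)$ be an immersion. An endomorphism $X$ of $W$ defines a vector field on $P(W)$, and hence a section $X^\perp$ of the normal bundle of $f$. We say $X$ is \emph{tangent to $f$} if $X^\perp=0$. In that case $X$ lifts to a vector field on $M$.

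\begin{theorem}\label{rigid}
Let $f\colon M\to P(W)$ be a smooth immersion of a closed manifold. Suppose that $g\circ f=f\circ\phi$, where $g\in GL(W)$ and $\phi$ is a diffeomorphism of $M$. Then $N$ and all elements of $\fa$ are tangent to $f$.
\end{theorem}

The proof has to be global. The curve $[1:t:e^{-t}]$ is smooth up to its endpoint at $t=+\infty$. It is preserved by the projective map inducing $t\mapsto t+1$, but not by the Jordan factors of that map. The global fact we use is that an orbit of a unipotent flow has the same limit in both time directions.

We first fix notation. Replacing $(g,\phi)$ by a power does not affect the conclusion. So we may assume that the closure $T$ of the group generated by $k$ is a torus, possibly a point. Taking further powers does not change $T$. Choose a $T$--invariant inner product for which the eigenspaces $W_\lambda$ of $H$ are orthogonal. It gives a metric $d$ on $P(W)$, and by pulling back a Riemannian distance $d_M$ on $M$. Put $b=ku$. We use three elementary facts.

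\begin{enumerate}
\item[(a)] The Lipschitz constant of $b^j$ on $P(W)$ grows at most polynomially in $|j|$.
\item[(b)] For $p=[w]$, let $\lambda^+(p)$ and $\lambda^-(p)$ be the largest and smallest $\lambda$ for which the component $w_\lambda$ is nonzero, and put $p^+=[w_{\lambda^+(p)}]$. Then $d(g^jp,b^jp^+)$ decays exponentially as $j\to+\infty$. In particular $g^jp$ approaches $P(W_{\lambda^+(p)})$. Likewise it approaches $P(W_{\lambda^-(p)})$ as $j\to-\infty$.
\item[(c)] There is $\rho>0$ such that $d_M(x,x')\le\rho$ implies $d_M(x,x')\le 2\,d(f(x),f(x'))$.
\end{enumerate}

A sequence is \emph{rapidly decreasing} if it is $O(|j|^{-q})$ for every $q$.

Fix an eigenvalue $\lambda$ and a point $y\in P(W_\lambda)$. We do not assume that $y\in f(M)$. The curve
\[
c(\epsilon)=\exp(N/\epsilon)\,y
\]
is rational in $\epsilon$, so it extends smoothly across $\epsilon=0$. The point $z=c(0)$ is fixed by $a$ and $u$, and
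\[
g^jy=b^jy=k^jc(1/j)\qquad(j\ne0).
\]
Let
\[
Z=\{(\tau,x)\in T\times M : f(x)=\tau z\},\qquad \Phi(\tau,x)=(k\tau,\phi x).
\]
Then $Z$ is compact and $\Phi$--invariant. The number of points of $Z$ over $\tau\in T$ is bounded, upper semicontinuous and invariant under $k$. It is therefore constant. Since $f$ is locally an embedding, it follows that $Z\to T$ is a smooth finite covering, possibly empty.

Passing to a power again, we may assume that $\Phi$ preserves each component of $Z$. A component is a torus, and $\Phi$ acts on it by a translation lifting $k$. So every forward orbit and every backward orbit is dense in its component.

For $\zeta=(\tau,x)\in Z$, the \emph{sheet} of $\zeta$ is the image under $f$ of the ball of radius $\rho/4$ about $x$. Let $D(\zeta,\epsilon)$ be the squared distance from $\tau c(\epsilon)$ to this sheet. For small $|\epsilon|$ it is a smooth function of $(\zeta,\epsilon)$. Call a component of $Z$ \emph{flat} if, along it, $D$ vanishes to infinite order at $\epsilon=0$. Let $E$ be the finite set of $x\in M$ such that $(1,x)$ lies in a flat component.

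\begin{lemma}\label{asym}
Let $x\in M$, and suppose that $d(f(\phi^jx),b^jy)$ is rapidly decreasing as $j\to+\infty$. Then there is a unique $x_\infty\in E$ with $d_M(\phi^jx,\phi^jx_\infty)\to0$. The same holds for $j\to-\infty$.
\end{lemma}

\begin{proof}
We have $d(f(\phi^jx),k^jz)\to0$, so $(k^j,\phi^jx)$ approaches $Z$. As $Z\to T$ is a covering, there are points $\zeta_j=(k^j,x_j)\in Z$ with $d_M(\phi^jx,x_j)\to0$. The points $\phi x_j$ and $x_{j+1}$ have the same image and are eventually close, so by (c) they are eventually equal. Hence $\zeta_j=\Phi^j(1,x_\infty)$ for some $x_\infty$ and all large $j$. Uniqueness also follows from (c).

By hypothesis $D(\zeta_j,1/j)$ is rapidly decreasing. Suppose the component of $(1,x_\infty)$ is not flat, and let $D_q(\zeta)\epsilon^q$ be the first Taylor term of $D$ that does not vanish identically on it. Then $D_q(\zeta_j)\to0$. This is impossible, since every tail of the sequence $\zeta_j$ is dense in the component. The argument for $j\to-\infty$ is identical.
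\end{proof}

The lemma applies to every point of $f^{-1}(y)$, in both time directions. It gives maps
\[
\alpha,\ \omega\colon f^{-1}(y)\to E,
\]
for $j\to-\infty$ and $j\to+\infty$ respectively. Both are injective by (c).

Let $M_\lambda$ be the set of $x\in M$ with $\lambda^+(f(x))>\lambda$. It is open and $\phi$--invariant.

\begin{lemma}\label{bij}
If $H^\perp=0$ on $M_\lambda$, then $\alpha$ and $\omega$ are bijections.
\end{lemma}

\begin{proof}
It is enough to show that $\alpha$ is onto. The field $H$ lifts to $M_\lambda$. The flow $\psi^s$ of the lift is complete, because $M$ is compact and $\exp(sH)$ preserves $\lambda^+$. Write $\psi=\psi^1$.

Let $x_\infty\in E$ and let $j$ be large. By flatness there is a point $p_j$, within $\rho/4$ of $\phi^{-j}x_\infty$, such that $d(f(p_j),b^{-j}y)$ is rapidly decreasing. For $0\le i\le j$ put
\[
p_j^i=\begin{cases}\phi^i(p_j)&\text{if }p_j\notin M_\lambda,\\ (\phi\psi^{-1})^i(p_j)&\text{if }p_j\in M_\lambda.\end{cases}
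\]
We claim that there are $\delta_j\to0$ such that, for all relevant $i$,
\begin{equation}\label{pseudo}
d(f(p_j^i),b^{i-j}y)\le\delta_j,\qquad d_M(p_j^{i+1},\phi p_j^i)\le\delta_j.
\end{equation}
In the first case $f(p_j^i)=b^ia^if(p_j)$. The point $f(p_j)$ has no components above $\lambda$, so $a^i$ does not increase its distance from $b^{-j}y\in P(W_\lambda)$. The first inequality now follows from (a), and the second is trivial. In the second case $f(p_j^i)=b^if(p_j)$, and the first inequality again follows from (a). The field $H$ vanishes at $b^{i-j}y$, so $\psi^{-1}$ moves $p_j^i$ by at most a constant times $d(f(p_j^i),b^{i-j}y)$. This gives the second inequality.

Choose $C$ with $d(b^{-l}y,k^{-l}z)\le C/l$ for all $l\ge1$. There is $l_0$ such that, for all large $j$,
\begin{equation}\label{track}
d_M(p_j^{j-l},\phi^{-l}x_\infty)\le2(\delta_j+C/l)\qquad(l_0\le l\le j).
\end{equation}
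Indeed, this holds for $l=j$ by (c). Suppose it holds for some $l>l_0$. By \eqref{pseudo} and the uniform continuity of $\phi$, the two points with index $l-1$ are within $\rho$ of each other, provided $l_0$ and $j$ are large. Then (c) and \eqref{pseudo} give \eqref{track} for $l-1$.

Let $x$ be the limit of a subsequence of the $p_j^j$. By \eqref{pseudo} we have $f(x)=y$, and $p_j^{j-l}\to\phi^{-l}x$ along the subsequence for each fixed $l$. By \eqref{track}, $d_M(\phi^{-l}x,\phi^{-l}x_\infty)\le2C/l$ for $l\ge l_0$. So $\alpha(x)=x_\infty$.
\end{proof}

\begin{lemma}\label{jets}
If $\alpha$ and $\omega$ are bijections and $X\in\fa$, then $X^\perp$ vanishes to infinite order at each point of $f^{-1}(y)$.
\end{lemma}

\begin{proof}
Fix $q\ge1$. For $x\in M$, let $I(x)$ be the space of forms of degree $q$ on $W$ whose pull-back to $M$ has zero $q$--jet at $x$. Since $f$ is an immersion, forms of degree $q$ realize all $q$--jets. So $I(x)$ has constant dimension $r$ and depends continuously on $x$. Put
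\[
W'=\Lambda^r(S^qW^*),\qquad J(x)=\Lambda^rI(x)\in P(W').
\]
Then $J\circ\phi=g\circ J$, and (b) holds in $P(W')$.

Let $x\in f^{-1}(y)$. As $j\to+\infty$, the point $J(\phi^jx)$ approaches the eigenspace of $H$ with eigenvalue $\lambda^+(J(x))$. Hence so does $J(\phi^j\omega(x))$. But $\omega(x)$ is recurrent under $\phi$, so $J(\omega(x))$ lies in that eigenspace. In the same way, $J(\alpha(x))$ lies in the eigenspace with eigenvalue $\lambda^-(J(x))$. Both $\alpha$ and $\omega$ are bijections onto $E$, so
\[
\sum_{x\in f^{-1}(y)}\lambda^+(J(x))=\sum_{x\in f^{-1}(y)}\lambda^-(J(x)).
\]
As $\lambda^+\ge\lambda^-$, equality holds term by term. Thus $J(x)$ is fixed by $\exp(\R H)$, and therefore by its Zariski closure. In particular $I(x)$ is invariant under $X$.

Take local equations for the branch of $f$ at $x$ in an affine chart. Their Taylor polynomials of degree $q$ give forms $P_i\in I(x)$ whose differentials at $f(x)$ are a basis of the conormal space. Along the branch, the derivative of $P_i$ in tangent directions is $O(d_M(x,\cdot)^q)$. So is its derivative along $X$, since $XP_i\in I(x)$. Hence $X^\perp=O(d_M(x,\cdot)^q)$.
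\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
If $X$ commutes with $g$, then
\begin{equation}\label{equiv}
X^\perp(\phi x)=dg\,\big(X^\perp(x)\big).
\end{equation}

We show that $X^\perp(x)=0$ for all $X\in\fa$, by downward induction on $\lambda=\lambda^+(f(x))$. By the inductive hypothesis $H^\perp=0$ on $M_\lambda$; for the largest eigenvalue this set is empty. Apply the lemmas with $y=f(x)^+$. By (b), Lemma \ref{asym} assigns to $x$ a point $x_\infty\in E$. By Lemma \ref{bij} there is $x'\in f^{-1}(y)$ with $\omega(x')=x_\infty$. Then $d_M(\phi^jx,\phi^jx')\to0$, and (b) and (c) improve this to $O(\theta^j)$ for some $\theta<1$.

By Lemma \ref{jets} and \eqref{equiv}, $X^\perp$ vanishes to infinite order at every point $\phi^jx'$. Taylor's theorem on the compact manifold $M$ gives $|X^\perp(\phi^jx)|=O(\theta^{qj})$ for every $q$. On the other hand, \eqref{equiv} gives $|X^\perp(x)|\le L^j|X^\perp(\phi^jx)|$ for a fixed $L$. So $X^\perp(x)=0$.

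It remains to treat $N$. The flow $\psi^s$ now exists on all of $M$. Replacing $(g,\phi)$ by $(b,\phi\psi^{-1})$, we may assume that $H=0$. Given $x\in M$, apply Lemma \ref{asym} with $y=f(x)$, and put $\zeta_j=\Phi^j(1,x_\infty)$. For large $j$ the curve $k^jc(\epsilon)$ meets the sheet of $\zeta_j$ at $\epsilon=1/j$, in the point $f(\phi^jx)$. Its velocity there is $-j^2$ times the field $N$. Hence
\[
2j^4\,|N^\perp(\phi^jx)|^2=\partial_\epsilon^2D(\zeta_j,1/j).
\]
The right side is rapidly decreasing, by flatness. Now (a) and \eqref{equiv} give $N^\perp(x)=0$.
\end{proof}

The following consequence is not needed later.

\begin{cor}
The group of projective transformations preserving a closed smooth embedded submanifold of $\RP^n$ has finitely many components.
\end{cor}

\begin{proof}
Let $\Gamma\subset GL(n+1,\R)$ be the stabilizer, a closed subgroup. Let $L$ be generated by the groups $\exp\fa$ and $\exp(\R N)$, for all $g\in\Gamma$. By Theorem \ref{rigid}, $L$ is a normal subgroup of $\Gamma$. Its Lie algebra is generated by algebraic subalgebras, so $L$ is the identity component of a real algebraic group $\bar L$. The normalizer of $\bar L$, taken modulo $\bar L$, is again linear algebraic (see \cite{Bo} for both facts).

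The image $\Gamma_1$ of $\Gamma$ in this quotient is closed, and all its elements are elliptic. Its identity component $\Gamma_1^0$ is therefore compact, and hence algebraic. Dividing once more, we find that $\Gamma_1/\Gamma_1^0$ is a discrete linear torsion group. By a theorem of Schur, a torsion group of complex matrices is conjugate into a unitary group. So $\Gamma_1/\Gamma_1^0$ is finite. Thus $\Gamma_1$ is compact, and the kernel $\Gamma\cap\bar L$ has finitely many components.
\end{proof}

\section{Duality in $\RP^n$}\label{s3}

\defs
Let $V=\R^{n+1}$, $n\ge2$, with its Euclidean inner product. This gives $\RP^n$ its spherical metric.

A \emph{closed curve} is a smooth immersion $f=(f^1\subset\dots\subset f^n)$ of the circle into the manifold of full flags in $V$, such that derivatives of sections of $f^i$ lie in $f^{i+1}$. We think of $f$ as the osculating flag of the curve $K=f^1$ in $\RP^n$. Cusps, inflections and flattenings of $K$ are allowed.

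A \emph{closed front} is a smooth Legendrian immersion $f$ of a closed connected $(n-1)$--manifold into the contact manifold of incident pairs (point, hyperplane). Every closed connected immersed submanifold of $\RP^n$, of any positive codimension, defines a front by means of its tangent hyperplanes. For $n=2$, curves and fronts are the same thing.

Taking orthogonal complements defines an involution $*$ on both flag manifolds. We call $*f$ the \emph{polar} of $f$; for a curve we also write $K'$. A \emph{correlation} is a map $A*$ with $A\in GL(V)$. We call $f$ \emph{self-dual} if
\[
A*f=f\circ\phi
\]
for some $A$ and some diffeomorphism $\phi$ of the domain $M$.

\begin{theorem}\label{main}
Let $f$ be a closed self-dual curve or front in $\RP^n$. After a projective transformation, $A*f=f\circ\phi$ holds with $A\in O(n+1)$, and with $A$ and $\phi$ of finite order.
\end{theorem}

\begin{proof}
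The group $G$ of projective transformations and correlations is the automorphism group of $\fsl(V)$, with $*$ acting by $X\mapsto-X^T$. Send a flag to the top exterior power of its stabilizer in $\fsl(V)$. This embeds each of our flag manifolds $G$--equivariantly in some $P(\Lambda^r\fsl(V))$.

Let $g$ be a correlation with $g\circ f=f\circ\phi$. Let $g=kau$ be its Jordan decomposition in the real algebraic group $G$. The one-parameter groups through $a$ and $u$ lie in the identity component of $G$, so $k$ is a correlation. By Theorem \ref{rigid} these one-parameter groups lift to flows on $M$. Hence $k\circ f=f\circ\phi_1$ for some diffeomorphism $\phi_1$.

Pull back to $M$ a $k$--invariant Riemannian metric on the flag manifold. Then $\phi_1$ is an isometry. So the closure in $G\times\mathrm{Isom}(M)$ of the group generated by $(k,\phi_1)$ is a compact abelian Lie group. All its elements $(g',\phi')$ satisfy $g'\circ f=f\circ\phi'$. Those of finite order are dense, so one of them has a correlation $g'=A*$ as its first entry.

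Finally, $g'$ acts on the positive definite matrices modulo scalars by $Q\mapsto AQ^{-1}A^T$. This is an isometry of finite order of a symmetric space of noncompact type. By Cartan's theorem it fixes some $Q=PP^T$. Then $P^{-1}g'P=(P^{-1}AP^{-T})*$, and $P^{-1}AP^{-T}$ is a multiple of an orthogonal matrix. Orthogonal matrices commute with $*$, so that matrix has finite order.
\end{proof}

The theorem fails if smoothness is lost at a single point.

\begin{example}
Let $q$ be smooth, with $q(t+1)=-q(t)$ and $|q'|<1$, and with $q'$ not even about any point. Put $x=t+q$, $p=t-q$ and $y=\int p\,dx$. The curve $(x,y)$ is the graph of a convex function $h$ with $h''$ periodic and nonconstant. One point at infinity closes it up to a $C^1$ oval. The shift $t\mapsto t+1$ sends $(x,y)$ to $(p+1,\ xp-y+p+\text{const})$. This is an affine image of the Legendre transform, so the oval is self-dual.

The square of this duality is unipotent, and its flow does not preserve the oval. By Theorem \ref{rigid}, the lift of the oval is not smooth at infinity, so every duality fixes the flag there. A duality of finite order preserving the orientation would then fix every tangent flag, and the oval would be a conic. A duality reversing the orientation, composed with the given one, would be an affine symmetry reversing $x$, and $q'$ would be even about some point. So there is no duality of finite order.
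\end{example}

\section{The list of self-dual curves and fronts, with applications}\label{s4}

In this section we do not distinguish a curve or front from its finite coverings.

\defs
A \emph{spherical front} is an immersion $(x,\xi)$ of a closed connected $(n-1)$--manifold into the space of orthonormal pairs in $V$, with $\langle dx,\xi\rangle=0$. It defines the front $([x],\xi^\perp)$ in $\RP^n$. Put $z=x+i\xi$. The \emph{parallel} fronts are the $e^{ir}z$ with $r$ constant. They all have the same oriented normal great circles $\nu=x\wedge\xi$.

Suppose the normals have a symmetry, $A\nu=\nu\circ\phi$ with $A\in O(n+1)$. Then $Az=e^{ir}z\circ\phi$ for some function $r$. Both sides are Legendrian, so $r$ is constant. We call it the \emph{shift} of the symmetry.

\begin{theorem}\label{fronts}
Up to projective transformations, the closed self-dual fronts in $\RP^n$ are exactly the following. In both cases $A\in O(n+1)$ and $\phi$ have finite order.
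\begin{enumerate}
\item[(I)] The parallel front at distance $\pi/4$ from a spherical front $(y,\eta)$ that has a symmetry exchanging its two sides: $Ay=y\circ\phi$ and $A\eta=-\eta\circ\phi$.
\item[(II)] A spherical front whose normals have a symmetry $(A,\phi)$ with shift $\pm\pi/2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Theorem \ref{main}, and lift $f$ to a spherical front $(x,\xi)$ on a component of the induced fourfold covering. After changing the sign of $A$ if necessary, $\phi$ lifts to this component so that
\[
A\xi=x\circ\phi,\qquad Ax=\pm\,\xi\circ\phi.
\]
Conversely, these equations say that the front is self-dual. With the plus sign they are equivalent to (I), for $y=(x+\xi)/\sqrt2$ and $\eta=(\xi-x)/\sqrt2$. With the minus sign they read $Az=iz\circ\phi$, which is (II).
\end{proof}

In the plane both families are explicit. Curves of constant width $\pi/2$ and Radon curves, which appear in \cite{FT}, belong to the first.

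\begin{cor}\label{plane}
Up to projective transformations, the closed self-dual curves in $\RP^2$ are those of type {\rm(I)} together with the following. Take a rotation $A$ of finite order and an immersion $\gamma\colon\R\to S^2$ with $\gamma(t+1)=A\gamma(t)$, whose total geodesic curvature over $[0,1]$ is an odd multiple of $\pi/2$. Let $K=[x]$, where $x$ is a parallel unit vector field along $\gamma$.

The self-dual curves without cusps are exactly those of type {\rm(I)} in which $y$ is an immersed curve with geodesic curvature in $(-1,1)$.
\end{cor}

\begin{proof}
Put $\gamma=x\times\xi$. The Legendrian condition says that $x$ is parallel along $\gamma$. We then have $z'=\kappa\gamma$ for a complex function $\kappa$ with $|\kappa|=|\gamma'|\neq0$. Cusps are zeros of $\operatorname{Re}\kappa$, and inflections are zeros of $\operatorname{Im}\kappa$.

In type (II) we may take $\det A=1$. Then $A\gamma=\gamma\circ\phi$ and $\kappa=\pm i(\kappa\circ\phi)\phi'$. So $\phi$ has no fixed point, and in a suitable parameter it is $t\mapsto t+1$. Up to sign, the shift equals the total geodesic curvature of $\gamma$ over $[0,1]$, modulo $2\pi$. Conversely, the stated data give $Az(t)=\pm iz(t+1)$, so $z$ is periodic and of type (II). Since $\kappa(t+2)=-\kappa(t)$, these curves always have cusps.

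In type (I), write $y'=v\gamma$ and $\eta'=w\gamma$. Cusps and inflections are the zeros of $v-w$ and $v+w$. A self-dual curve without cusps has no inflections either, so $|w|<|v|$ everywhere or $|v|<|w|$ everywhere. Exchanging $y$ with $\eta$, and $A$ with $-A$, reduces the second case to the first. The geodesic curvature of $y$ is $\pm w/v$.
\end{proof}

In the metric supplied by Theorem \ref{main}, each quantity counted in \cite{Th} equals its dual. Suppose, for example, that $K$ has no cusps and is generic in Thompson's sense. Then $T_i=C_i$ and $A_i=N_i$ in her notation, and her two formulas both become $A_1-A_2=4C_2$.

\defs
A closed curve in $\RP^n$, parametrized by $\R$, has a Frenet frame $F\colon\R\to O(n+1)$. It satisfies $F'=F\Lambda(\kappa)$, where $\Lambda(\kappa)$ is skew-symmetric and tridiagonal with subdiagonal $\kappa=(\kappa_1,\dots,\kappa_n)$. The vector $\kappa(t)$ is never zero. We normalize $F(0)=1$.

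Let $B$ be an antidiagonal matrix with entries $\pm1$, and define $\kappa^B$ by $\Lambda(\kappa^B)=B^{-1}\Lambda(\kappa)B$. Then $\kappa^B_i=\pm\kappa_{n+1-i}$, and every choice of signs occurs.

\begin{theorem}\label{curves}
Up to projective transformations and reparametrization, the closed self-dual curves in $\RP^n$ are exactly those whose curvatures satisfy one of the following for some $B$.
\begin{enumerate}
\item $\kappa(t+1)=\kappa^B(t)$, and $F(1)B^{-1}$ has finite order.
\item $\kappa(-t)=-\kappa^B(t)$ and $\kappa(t+1)=\kappa(t)$, and $F(1)$ has finite order.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Theorem \ref{main}. Since $\phi$ has finite order, in a suitable parameter it lifts to $t\mapsto t+1$ or to $t\mapsto-t$. In the second case we rescale so that $F$ has period $1$. The Frenet frames of the polar curve are the matrices $FB$. So self-duality reads $F(\phi(t))=AF(t)B$. By uniqueness of solutions of the Frenet equation, this holds for some $A\in O(n+1)$ if and only if $(\kappa\circ\phi)\phi'=\kappa^B$. In the first case $A=F(1)B^{-1}$. Conversely, either finite order condition makes $F$ periodic.
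\end{proof}

The finite order condition in (1) is mild. Suppose that no $\kappa_i$ vanishes on some interval in $(0,1)$. Then $F(1)$ depends submersively on perturbations of $\kappa$ supported there. Otherwise there would be a skew matrix $Y\ne0$ such that the first superdiagonal of $P=F^{-1}YF$ vanishes on the interval. The equation $P'=[P,\Lambda(\kappa)]$ would then force each further superdiagonal to vanish in turn. Matrices of finite order are dense in $O(n+1)$, so an arbitrarily small perturbation of $\kappa$ closes the curve up.

\section{Convex self-dual curves}\label{s5}

\defs
A smooth closed curve in $\RP^n$ is \emph{convex} if it meets every hyperplane at most $n$ times, counted with multiplicity. The model is the rational normal curve
\[
K_0(t)=[(\cos t,\sin t)^n]\in P(S^n\R^2),\qquad t\in\R/\pi\Z.
\]
Give $S^n\R^2$ the inner product with $\langle v^n,w^n\rangle=\langle v,w\rangle^n$. Then $K_0'(t)=K_0(t+\pi/2)$. So for $\phi(t)=t+\beta$ or $\phi(t)=-t$, a suitable element of $O(2)$ induces an orthogonal matrix $A_\phi$ with $A_\phi K_0'=K_0\circ\phi$. Its eigenvalues are, respectively,
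\[
e^{i(n-2j)(\beta-\pi/2)}\qquad\text{or}\qquad(-1)^j,\qquad j=0,\dots,n.
\]

\begin{theorem}\label{convex}
Let $K$ be a convex self-dual curve in $\RP^n$, with $A$ and $\phi$ as in Theorem \ref{main}. Parametrize $K$ by $\R/\pi\Z$ so that $\phi(t)=t+\beta$ or $\phi(t)=-t$. Then $A$ is conjugate in $O(n+1)$ to $\pm A_\phi$.
\end{theorem}

We replace the curve by finitely many of its osculating flags, following Fock and Goncharov \cite{FG}, and show that the self-dual configurations form a connected set.

Fix $r\ge3$ and put $d=n+1$. Call an $r$--tuple of full flags $(F_1,\dots,F_r)$ \emph{positive} if the flags have adapted bases $v_{i,0},\dots,v_{i,n}$ such that the determinants
\[
\Delta_m=\det(v_{1,0},\dots,v_{1,m_1-1},\ \dots,\ v_{r,0},\dots,v_{r,m_r-1}),\qquad m_i\ge0,\quad\textstyle\sum m_i=d,
\]
are all nonzero and of the same sign.

The osculating flags of a convex curve at cyclically ordered points are positive. To see this, let $v$ be a lift of the curve to $V$. The function $\det(v(s_1),\dots,v(s_d))/\prod_{i<j}(s_j-s_i)$ extends continuously, and without zeros, to the connected set $s_1\le\dots\le s_d<s_1+\pi$. The $\Delta_m$ are positive multiples of some of its values.

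In a positive tuple, the $d$ lines $F_1^j\cap F_2^{d+1-j}$ together with $F_3^1$ form a projective frame. So $PGL(V)$ acts freely on positive tuples, with a global slice, and the quotient $X$ is a manifold. The cyclic shift $\sigma$ of the indices preserves positivity: multiply the basis of the flag moved to the end by $(-1)^{d-1}$. Reversing the order does too: change the signs of the $v_{i,j}$ with $j$ odd.

Let $\mathrm{Gr}_+$ be the set of $d$--planes in $\R^{rd}$ whose Pl\"ucker coordinates are nonzero and of one sign. We represent them by matrices with columns $w_1,\dots,w_{rd}\in V$, and put $w_{j+rd}=(-1)^{d-1}w_j$. Let $S$ be the signed cyclic shift of $\R^{rd}$ that replaces each $w_j$ by $w_{j+1}$. We need two known facts.
\begin{itemize}
\item The flow $\exp(t(S+S^{-1}))$, $t\ge0$, preserves $\mathrm{Gr}_+$. As $t\to\infty$ it contracts $\mathrm{Gr}_+$ uniformly to a point of $\mathrm{Gr}_+$ (Galashin, Karp and Lam \cite{GKL}).
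\item If $(w_j)$ represents a point of $\mathrm{Gr}_+$, then so do the cross products $w_j^*=w_j\times\dots\times w_{j+n-1}$. This is the positivity of the twist map (Marsh and Scott \cite{MS}).
\end{itemize}
Cutting the columns into $r$ consecutive blocks of $d$ gives adapted bases of $r$ flags. This defines a map $\Pi\colon\mathrm{Gr}_+\to X$ with $\Pi S^d=\sigma\Pi$.

\begin{lemma}\label{contr}
The fixed set in $X$ of any power of $\sigma$ is contractible. The involution $*$ preserves $X$.
\end{lemma}

\begin{proof}
We construct an equivariant section of $\Pi$. Take a positive tuple. Each cyclically consecutive triple of flags gives a projective frame as above. Choose the corresponding basis with determinant $\pm1$, and take the inner product making it orthonormal. Up to scale, the sum of these $r$ inner products is natural under $GL(V)$ and invariant under $\sigma$.

Choose the adapted bases $v_{i,j}$ orthonormal for this sum, with signs making all $\Delta_m$ agree. These signs are unique up to changing all of them at once. Indeed, compare two determinants which differ only in that one contains $v_{i,j}$ and the other contains $v_{i',0}$, where $i'\ne i$. Such a pair exists because $r\ge3$. It shows that these two vectors must change sign together.

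Now take as the columns of the $i$th block the vectors
\[
\sum_{l\le j}\binom jl\epsilon^l\,v_{i,l},\qquad j=0,\dots,n.
\]
A maximal minor using $m_i$ columns of the $i$th block equals
\[
\epsilon^{\sum\binom{m_i}2}\big(C\Delta_m+O(\epsilon)\big).
\]
Here $C>0$ is a product of Vandermonde determinants divided by factorials. So we get a point of $\mathrm{Gr}_+$ for all small $\epsilon>0$, locally uniformly on $X$. Taking for $\epsilon$ a small enough continuous $\sigma$--invariant function on $X$ gives the section.

The fixed set of $\sigma^j$ is therefore a retract of the fixed set of $S^{dj}$ in $\mathrm{Gr}_+$. The latter is contractible, because the contracting flow commutes with $S$.

Finally, suppose $F_i$ has adapted basis $w_p,\dots,w_{p+n}$. Then $*F_i$ has adapted basis $w_p^*,w_{p-1}^*,\dots,w_{p-n}^*$. Reading $(w_j^*)$ backwards shows that $(*F_r,\dots,*F_1)$ is positive, and hence so is its reversal.
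\end{proof}

\begin{proof}[Proof of Theorem \ref{convex}]
Choose a $\phi$--invariant set of $r\ge3$ cyclically ordered parameters $t_i$, and write $\phi(t_i)=t_{s(i)}$. The permutation $s$ is dihedral. By Lemma \ref{contr}, the rule $(F_i)\mapsto(*F_{s^{-1}(i)})$ defines a diffeomorphism $\Theta$ of $X$. A tuple represents a fixed point of $\Theta$ exactly when some correlation $g$ satisfies $gF_i=F_{s(i)}$ for all $i$. This $g$ is unique and depends continuously on the tuple. Its order divides twice the order of $s$.

The osculating flags of $K$ at the $t_i$ give one fixed point, with $g=A*$. Those of $K_0$ give another, with $g=A_\phi*$.

The map $\Theta^2$ is a power of $\sigma$. Its fixed set is thus a contractible finite-dimensional manifold, on which $\Theta$ acts as an involution. By Smith's theorem \cite{Br}, the fixed set of $\Theta$ has the mod $2$ homology of a point. In particular it is a connected manifold. So, working in the slice, we can join a conjugate of $A*$ to a conjugate of $A_\phi*$ by a path of correlations of bounded finite order.

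Nearby homomorphisms from a finite group to a Lie group are conjugate by an element near the identity \cite{We}. Hence $A*$ and $A_\phi*$ are conjugate by a projective transformation. That is, $A=PBP^T$ with $B=\pm A_\phi$ and $P\in GL(V)$.

Write $P=QR$, with $Q$ orthogonal and $R$ positive definite. Since $A$ and $B$ are orthogonal, the identity $A=A^{-T}$ gives $B^{-1}R^2B=R^{-2}$. Taking positive square roots gives $RBR=B$. So $A=QBQ^{-1}$.
\end{proof}

The proof connects finite configurations of flags. We have not shown that $K$ itself can be deformed to $K_0$ through smooth convex self-dual curves.

\end{document}
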